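\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\begin{document}

\begin{center}
{\Large\bf An Analytic Test of Gauge-Yukawa Unification\\ for General Superparticle Spectra}\\[3mm]
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
The gauge couplings and the third family Yukawa couplings may share a single value at the GUT scale. We prove that, under two-loop MSSM evolution, unification at the 5\% level implies $y_t^2\ge g_3^{4/3}g_2^{2/3}/1.056$ at the superparticle scale. We also bound the one-loop threshold correction to this relation for general masses. With present data, the degenerate spectra once found compatible with unification are excluded by more than four standard deviations. Let $m$ be the smallest third family squark mass. In a broad class of spectra, with any gluino mass, negative stop mixing requires the other scalars to be heavier on average by a factor of at least 12 for $m=1$ TeV and 59 for $m=3$ TeV (3 and 13 at $2\sigma$). Without a hierarchy the mixing must be positive and $m\lesssim2.5$ TeV (7 TeV at $2\sigma$). Finite GUT relations are treated by the same method.
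\end{abstract}

\section{Introduction}

The gauge and Yukawa couplings of the Standard Model (SM) are independent parameters. A supersymmetric Grand Unified Theory (GUT) reduces their number. It joins $g_1$, $g_2$ and $g_3$ into one coupling $g_G$, and in $SO(10)$ it can also join $y_t$, $y_b$ and $y_\tau$ into one coupling $y_G$ (see Refs.~\cite{BDR,TW}). Two kinds of models relate $y_G$ to $g_G$. In higher dimensional models the Yukawa interaction is a component of the gauge interaction \cite{BN,GMN}. In finite GUTs the ratios are fixed by the vanishing of the $\beta$-functions \cite{BEG,HMPTZ}.

Gogoladze, Mimura, Nandi and Tobe \cite{GMNT} tested both possibilities numerically in the minimal supersymmetric SM (MSSM), with the low energy threshold corrections left free. They found unification within 5\% along a band in the plane of the top and strong coupling corrections, at $\tan\beta\simeq52$. A degenerate spectrum of a few TeV lay in this band. Further models were built on this agreement \cite{GLMN}.

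Later studies of particular spectra point to smaller Yukawa couplings. Hosteins, Kappl, Ratz and Schmidt-Hoberg \cite{HKRS} examined $y_t=g_G$ for a fixed set of soft terms. They judged that the relation is not excluded but seems to need special soft terms. Fits of $t$-$b$-$\tau$ unification give $y_G\simeq0.6$ \cite{HLS}, to be compared with $g_G\simeq0.7$. The mismatch corresponds to a few percent at low energy, which is the size of the threshold corrections. Sample spectra therefore cannot decide the question.

The purpose of this paper is to replace the sampling by two inequalities. The first is a lower bound on $y_t$, proved for the two-loop renormalization group equations (RGEs) and valid for every boundary condition in the 5\% band. The second is an upper bound on the relevant one-loop threshold correction, uniform in the gluino mass and in the splitting of the stops. Together they give explicit conditions on the masses. They reverse the conclusion of Ref.~\cite{GMNT} for degenerate spectra and, for spectra without a hierarchy, put an upper limit on the lightest third family squark.

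The first inequality builds on the infrared attraction of the top coupling \cite{IR}; for controlled one-loop solutions see Ref.~\cite{AM}. The second starts from the matching conditions of Refs.~\cite{BGSS,BPS}. Upper limits on superparticle masses were obtained in a different way, from $b$-$\tau$ unification, in Ref.~\cite{EHPR}. No numerical scan is used below.

\section{Formalism}

\subsection{Gauge-Yukawa unification}

In the six dimensional $SU(8)$ model of Ref.~\cite{GMN}, the Higgs fields and the third family belong to the gauge multiplet, and
\begin{equation}\label{gyu}
g_1=g_2=g_3=y_t=y_b=y_\tau
\end{equation}
at the unification scale. We use the conventions of Ref.~\cite{GMNT}. The scale $M_G$ is defined by $g_1=g_2\equiv g_G$, and $g_3^2(M_G)=g_G^2(1+\epsilon_3)$. Unification within 5\% means that $y_t=y_b=y_\tau$ at $M_G$ and $R\le1.05$, where $R$ is the ratio of the largest to the smallest coupling in Eq.~(\ref{gyu}).

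\subsection{Finite GUT unification}

The finite $SU(5)\times A_4$ model \cite{BEG} has
\begin{equation}\label{fin}
y_t^2=\tfrac65g_G^2,\qquad y_b^2=y_\tau^2=\tfrac9{10}g_G^2 .
\end{equation}
The tolerance of Ref.~\cite{GMNT} is here $\epsilon\equiv|y_t-\sqrt{6/5}\,g_G|/y_t\le0.05$. We also consider the finite $SU(5)$ model of Ref.~\cite{HMPTZ}, in which
\begin{equation}\label{finB}
y_t^2=\tfrac45g_G^2,\qquad y_b^2=y_\tau^2=\tfrac35g_G^2 .
\end{equation}
In all these cases $y_b\le y_t$ at $M_G$.

\subsection{Renormalization group equations}

Put $x_i=g_i^2$, $Y_f=y_f^2$ and $\kappa=1/16\pi^2$, with $g_1^2=\frac53g'^2$. The two-loop $\overline{\rm DR}$ equations are \cite{MV}
\begin{align}
\frac1{2\kappa}\frac{d\ln x_i}{d\ln Q}&=x_i(b_i+\kappa B_i),\qquad (b_1,b_2,b_3)=(\tfrac{33}5,1,-3),\nonumber\\
\frac1{2\kappa}\frac{d\ln Y_t}{d\ln Q}&=6Y_t+Y_b-\tfrac{16}3x_3-3x_2-\tfrac{13}{15}x_1+\kappa B_t,\label{rge}\\
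\frac1{2\kappa}\frac{d\ln Y_b}{d\ln Q}&=6Y_b+Y_t+Y_\tau-\tfrac{16}3x_3-3x_2-\tfrac7{15}x_1+\kappa B_b,\nonumber
\end{align}
where
\begin{align*}
B_1&=\tfrac{199}{25}x_1+\tfrac{27}5x_2+\tfrac{88}5x_3-\tfrac{26}5Y_t-\tfrac{14}5Y_b-\tfrac{18}5Y_\tau,\\
B_2&=\tfrac95x_1+25x_2+24x_3-6Y_t-6Y_b-2Y_\tau,\\
B_3&=\tfrac{11}5x_1+9x_2+14x_3-4Y_t-4Y_b,\\
B_t&=-\tfrac{16}9x_3^2+8x_3x_2+\tfrac{136}{45}x_3x_1+\tfrac{15}2x_2^2+x_2x_1+\tfrac{2743}{450}x_1^2\\
&\quad+Y_t(16x_3+6x_2+\tfrac65x_1)+\tfrac25x_1Y_b-22Y_t^2-5Y_b^2-5Y_tY_b-Y_bY_\tau .
\end{align*}
We need $B_b$ only at $Y_b=Y_t$, where
\begin{equation}\label{Bb}
B_t-B_b=x_1\left(\tfrac{32}{15}x_3+\tfrac{218}{75}x_1+\tfrac25Y_t-\tfrac65Y_\tau\right)+Y_\tau(2Y_t+3Y_\tau).
\end{equation}
As in Ref.~\cite{GMNT}, the MSSM is the effective theory from the matching scale up to $M_G$. We take $|\epsilon_3|\le0.05$, and on this interval we assume
\begin{equation}\label{hyp}
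x_i,\,Y_f\le\tfrac32,\qquad 0.6\le g_2\le0.8,\qquad z\equiv x_2/x_3\ge0.3 .
\end{equation}
These are loose conditions: $g_2$ runs from about $0.64$ to about $0.7$, and $z\simeq0.37$ at 1 TeV.

\section{Analysis of the unification scenarios}

The quantity that makes the problem tractable is
\begin{equation}
\rho=g_3^{4/3}g_2^{2/3}/y_t^2 .
\end{equation}
Let a dot denote $d/ds$, where $ds=-2\kappa x_3\,d\ln Q$, so that $s$ increases towards low energy. Put $v=x_1/x_3$ and $r_f=Y_f/x_3$. Then $r_t=z^{1/3}/\rho$, and Eq.~(\ref{rge}) gives
\begin{equation}\label{flow}
\frac{\dot\rho}{\rho}=6r_t+r_b-\frac{10}3(1+z)-\frac{13}{15}v-\kappa x_3P,\qquad \dot z=-z(3+z+e),
\end{equation}
with $P=(2x_3B_3+x_2B_2-3B_t)/3x_3^2$ and $e=\kappa(zB_2-B_3)$.

The mechanism is visible at one loop. For $y_b\le y_t$ we have $\dot\rho\le7z^{1/3}-\frac{10}3(1+z)\rho$. Since $z^{1/3}/(1+z)\le2^{2/3}/3$, the quantity $\rho$ cannot rise through $1.112$. Extra charged matter without Yukawa couplings only adds negative terms to $\dot\rho$, so this one-loop bound survives in its presence. For the MSSM we now prove a sharper bound at two loops.

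\subsection{A two-loop bound on the top coupling}

For $|\eta|\le0.2$ define
\begin{equation}\label{F}
F_\eta(z)=1.056+0.3\,(z-0.6)_+^2+\eta\times
\begin{cases} z^2,&\eta\le0,\\ z(1+z)/2,&\eta>0,\end{cases}
\end{equation}
where $(a)_+=\max(a,0)$.

\medskip\noindent
{\it Under the assumptions of Section 2.3, if $y_b\le y_t$ and $\rho\le F_\eta(z)$ at $M_G$, then both inequalities hold at all lower scales down to the matching scale.}
\medskip

The proof has three steps.

{\it (i) Auxiliary bounds.} By Eq.~(\ref{hyp}), $\kappa|B_i|<0.5$. Hence $x_2$ and $z$ decrease towards low energy, $x_3$ increases, and $x_1\le x_2$. In particular $z\le1.053$ and $x_3\ge0.34$.

At $Y_b=Y_t$, Eq.~(\ref{Bb}) gives
\[
\frac1{2\kappa}\frac{d\ln(Y_b/Y_t)}{d\ln Q}\ge(1-8\kappa)Y_\tau+(\tfrac25-9\kappa)x_1>0 .
\]
So $Y_b\le Y_t$ is preserved as $Q$ decreases.

The combination $U=5/x_1-12/x_2+7/x_3$ is constant at one loop. At two loops
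\[
x_3\dot U/\kappa=33.6x_1-210x_2-102x_3+18Y_t+30Y_b+6Y_\tau\le-63-34+81<0 .
\]
Thus $U\le U(M_G)\le0.4/g_G^2\le0.4/x_2$, which is equivalent to
\begin{equation}
v\ge v_0(z)\equiv\frac{5z}{12.4-7z}.
\end{equation}

Finally,
\[
e/\kappa=x_3(25z^2+15z-14)+x_1(1.8z-2.2)+(4-6z)(Y_t+Y_b)-2zY_\tau .
\]
Use $x_3\le\min(1.5,\,0.64/z)$. The positive terms add up to at most $18+6.6$, and the negative ones to at most $10.9+1.1+7+3.2$ in magnitude. Therefore $|e|\le0.16$.

{\it (ii) The flow at a contact point.} Suppose that $\rho=F_\eta(z)$ at some scale. Then $r_t=z^{1/3}/F_\eta$. This gives $r_t\ge2z/3$, because $F_\eta<1.34$, and also $r_t\ge0.6$ when $z\le0.6$.

At fixed $x_3$, the derivative of $\dot\rho/\rho$ with respect to $r_b$ is at least $1-24\kappa>0$. Its derivative with respect to $v$ is at most $-\frac{13}{15}+24\kappa<0$. We therefore obtain an upper bound by setting $r_b=r_t$ and $v=v_0$. With these values
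\begin{align*}
P={}&\tfrac{100}9+6z+\tfrac56z^2-(\tfrac{14}9+\tfrac25z)v_0-\tfrac{2743}{450}v_0^2\\
&-(\tfrac{64}3+10z+\tfrac85v_0)r_t+32r_t^2+r_\tau(r_t-\tfrac23z).
\end{align*}
The last term is non-negative. Using $v_0\le z$ and minimizing the rest over $r_t$ gives
\[
P\ge7.55+0.57z-6.72z^2>0 .
\]
For $z\le0.6$ we have $v_0\le0.366$, and the expression increases with $r_t$ for $r_t\ge0.6$. Hence $P\ge9.83-2.52v_0-6.10v_0^2>8$ there, and $\kappa x_3P\ge0.018/z$. Define
\[
D(z)=\frac{10}3(1+z)+\frac{13z}{37.2-21z}+\frac{0.018}{z}\,\theta(0.6-z).
\]
At a contact point we have shown that
\begin{equation}\label{contact}
\frac d{ds}(\rho-F_\eta)\le7z^{1/3}-F_\eta D+F_\eta'\,z(3+z+e).
\end{equation}

{\it (iii) The right side of Eq.~(\ref{contact}) is negative.} First let $\eta=0$, and put $\Phi=1.056D-7z^{1/3}$. This function is convex on each side of $z=0.6$.

For $z\le0.6$ the right side equals $-\Phi$. We have $\Phi(0.435)=0.0038$ and $\Phi'(0.435)=0.0036$, so the tangent at this point gives $\Phi>0.003$ on $[0.3,0.6]$.

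For $z=0.6+\zeta$ with $0<\zeta\le0.453$, we have $\Phi(0.6^+)>0.06$, $\Phi'(0.6^+)>1.08$, $\Phi''>2.8$ and $D\ge5.65+4\zeta$. Minus the right side is then at least
\[
\Phi+0.3\zeta^2D-0.6\zeta(0.6+\zeta)(3.76+\zeta)\ge0.06-0.28\zeta+0.47\zeta^2>0 .
\]

For $\eta<0$ the additional term in Eq.~(\ref{contact}) is $\eta z^2[2(3+z+e)-D]$. It is negative because $D<2(2.84+z)$. By convexity it suffices to check this at $z=0.3$, $0.6$ and $1.053$, where $D<4.53$, $5.69$ and $7.76$.

For $\eta>0$ the additional term is $\frac12\eta z[(1+2z)(3+z+e)-(1+z)D]$. It is negative because $(1+2z)(3.16+z)<\frac{10}3(1+z)^2$ for all $z$.

Thus $\rho-F_\eta$ is strictly decreasing wherever it vanishes, and it cannot become positive. This completes the proof.

\subsection{Gauge-Yukawa unification $y_t=y_b=y_\tau=g_G$}

Let $R\le1.05$. If $z\ge1$ at $M_G$, then $\rho\le1.1025<F_0(z)$. If $z<1$, then
\[
\rho\le1.1025\,z^{1/3}\le1.1025-0.36(1-z)<1.104-0.24(1-z)\le F_0(z).
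\]
So the bound applies with $\eta=0$. For exact unification $z=\rho=1$ at $M_G$, and we may take $\eta=-0.1$. At any scale where $\frac13\le z\le0.6$ we conclude that
\begin{equation}\label{main}
y_t^2\ge\frac{g_3^{4/3}g_2^{2/3}}{K},\qquad
K=\begin{cases}1.056,&R\le1.05,\\1.045,&R=1.\end{cases}
\end{equation}

To compare this with experiment, define the threshold corrections at a scale $m$ by
\[
y_t=y_t^{\rm SM}e^{\delta_t},\qquad g_i=g_i^{\rm SM}e^{\delta_{g_i}},
\]
with the SM couplings in the $\overline{\rm MS}$ scheme. Equation~(\ref{main}) becomes
\begin{equation}\label{need}
\Delta\equiv\delta_t-\tfrac23\delta_{g_3}-\tfrac13\delta_{g_2}\ \ge\ \Gamma(m)\equiv\tfrac12\ln\frac{\rho^{\rm SM}(m)}K .
\end{equation}
This bounds, in closed form, one side of the correlation found numerically in Ref.~\cite{GMNT}. It does not involve the $\tan\beta$-enhanced corrections to $y_b$ and $y_\tau$.

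We take the SM couplings at $M_Z$ from Ref.~\cite{AHS}:
\[
y_t=0.967\pm0.004,\quad g_3=1.2123\pm0.0046,\quad g_2=0.65096,\quad g_1=0.46123 .
\]
They correspond to $M_t=172.4\pm0.7$ GeV and $\alpha_s(M_Z)=0.1180\pm0.0009$. The two-loop SM equations \cite{SMRG} can be integrated by hand in terms of slowly varying rates. Between $M_Z$ and 100 TeV, $8\pi^2\,dg_3^{-2}/d\ln Q$ goes from 7.24 to 7.12, and $8\pi^2\,dg_2^{-2}/d\ln Q$ from 3.05 to 3.10. The rate $\gamma=16\pi^2\,d\ln(y_t/g_3)/d\ln Q$ is listed with the results in Table~\ref{t1}.

\begin{table}[ht]
\centering\small
\begin{tabular}{c|ccccccc}
$m$ & $M_Z$ & 1 TeV & 2 TeV & 3 TeV & 5 TeV & 10 TeV & 100 TeV\\ \hline
$g_3$ &1.2123&1.0547&1.0196&1.0006&0.9782&0.9501&0.8718\\
$g_2$ &0.6510&0.6385&0.6350&0.6330&0.6305&0.6271&0.6163\\
$g'$ &0.357&0.362&0.364&0.364&0.366&0.367&0.372\\
$\gamma$ &0.79&0.58&0.52&0.49&0.45&0.40&0.26\\
$y_t$ &0.9670&0.8500&0.8238&0.8095&0.7926&0.7713&0.7111\\
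$\rho^{\rm SM}$ &&1.102&1.117&1.126&1.137&1.150&1.193\\
$\Gamma$ (\%) &&2.12&2.82&3.21&3.68&4.28&6.08
\end{tabular}
\caption{SM couplings, and the least threshold correction $\Gamma$ needed for $R\le1.05$. For $R=1$ add 0.52 to the last row.}\label{t1}
\end{table}

The 0.41\% error on $y_t(M_Z)$ enters $\Gamma$ with a coefficient between 1.1 and 1.2. The 0.38\% error on $g_3(M_Z)$ enters with a coefficient between 0.8 and 1.0 in magnitude. The error on $\Gamma$ is thus $\sigma\simeq0.6\%$ for $m\le10$ TeV.

We consider 1 TeV $\le m\le100$ TeV. Table~\ref{t1} shows that the conditions $g_2(m)\ge0.6$ and $\frac13\le z(m)\le0.6$ hold whenever $\delta_{g_2}\ge-2.5\%$ and $-4.5\%\le\delta_{g_2}-\delta_{g_3}\le9\%$. We work in this range.

\subsection{Finite GUT unification}

For Eq.~(\ref{fin}) with $\epsilon\le0.05$, we have $\rho\le1.05^{8/3}/1.2<0.950$ at $M_G$. In the allowed range of $z(M_G)$,
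\[
F_{-0.15}(z)=1.164-0.36z+0.15z^2>0.951 .
\]
Hence Eqs.~(\ref{main}) and (\ref{need}) hold with $K=1.040$, and $\Gamma$ exceeds the values in Table~\ref{t1} by 0.76\%.

For Eq.~(\ref{finB}) with $\epsilon_3=0$, we have $\rho=1.25$ at $M_G$. We may take $\eta=0.146$, and Eq.~(\ref{need}) holds with
\begin{equation}\label{KB}
K=1.056+0.073\,z(1+z).
\end{equation}

\section{Implications for the superparticle masses}

We now ask which spectra can supply the correction (\ref{need}). We take real, flavor diagonal soft terms, and match at
\[
m=\min(m_{Q_3},m_{U_3},m_{D_3}).
\]
Masses are measured in units of $m$. The squared sfermion masses are $q_i,u_i,d_i,l_i,e_i$, and we drop the index for the third family, so $q,u,d\ge1$. Also $w_i=M_i^2$ and $h=\mu^2$. The stop mixing is described by
\[
X_t=A_t-\mu\cot\beta,\qquad \hat X={\rm sign}(M_3)\,X_t/\sqrt{m_{Q_3}m_{U_3}} .
\]
In this convention the gluino term in the RGE for $A_t$ drives $\hat X$ negative.

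The one-loop matching conditions are Eqs.~(20)--(25) of Ref.~\cite{BGSS}, with the bottom and tau terms from Eqs.~(7) and (9) of Ref.~\cite{BPS}. We drop terms suppressed by $\cot\beta$, which are of order $10^{-4}$ at $\tan\beta\simeq50$. In terms of
\begin{align*}
J(a,b)&=\int_0^1dx\,x\ln[xa+(1-x)b],\\
H(a,b)&=6\int_0^1dx\,x(1-x)\ln[xa+(1-x)b],\\
Z(a,b)&=\int_0^1\frac{dx\;x(1-x)}{xa+(1-x)b},\qquad
I(a,b,c)=\int_0^\infty\frac{k\,dk}{(k+a)(k+b)(k+c)},
\end{align*}
and of $C(a,b,c)$, the average of $\ln(\alpha_1a+\alpha_2b+\alpha_3c)$ over the simplex $\sum\alpha_j=1$, they give
\begin{equation}\label{exact}
\Delta/\kappa=g_3^2S_3+g_2^2S_2+g'^2S_1+S_Y+\left(g_3^2+\tfrac59g_2^2\right)\ln\tilde m ,
\end{equation}
where
\begin{align*}
S_3={}&-\tfrac53-\tfrac43[J(q,w_3)+J(u,w_3)]+\tfrac23\ln w_3+\tfrac1{18}\ln(q^2u)+\tfrac83X_tM_3I(q,u,w_3),\\
S_2={}&\tfrac{55}{72}-\tfrac34J(q,w_2)+\tfrac32C(q,w_2,h)-\tfrac34H(w_2,h)+\tfrac19\ln(w_2^2h)+\tfrac1{12}\ln q,\\
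S_1={}&\tfrac{13}{72}-\tfrac1{36}J(q,w_1)-\tfrac49J(u,w_1)-\tfrac16C(q,w_1,h)+\tfrac23C(u,w_1,h)\\
&-\tfrac14H(w_1,h)+\tfrac29X_tM_1I(q,u,w_1),\\
S_Y={}&y_t^2\left[-J(q,h)-\tfrac12J(u,h)+\tfrac32X_t^2Z(q,u)\right]+\tfrac12y_\tau^2hZ(l,e)\\
&+y_b^2\left[\tfrac18-\tfrac12\ln m_A-\tfrac12J(d,h)+hI(q,d,h)+\tfrac32hZ(q,d)\right].
\end{align*}
The remaining logarithms have been collected in one effective mass, in the manner of Ref.~\cite{LP}:
\[
\left(g_3^2+\tfrac59g_2^2\right)\ln\tilde m=\frac{g_3^2}{18}\ln\Big(d\prod_{i=1,2}q_i^2u_id_i\Big)+\frac{g_2^2}{36}\ln\left(m_A^2\,q_1^3q_2^3\,l_1l_2l_3\right).
\]
Thus $\tilde m$ is a weighted geometric mean of scalar masses, dominated by the squarks of the first two families. At this order the couplings in Eq.~(\ref{exact}) may be taken from Table~\ref{t1}, and $y_b\le y_t$ by Section 3.1.

\subsection{Degenerate spectrum}

If all masses equal $m$, Eq.~(\ref{exact}) reduces to
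\[
\Delta/\kappa=-\tfrac53g_3^2+\tfrac{55}{72}g_2^2+\tfrac{13}{72}g'^2+\tfrac78y_b^2+\tfrac1{12}y_\tau^2+\left(\tfrac43g_3^2+\tfrac19g'^2\right)\hat X+\tfrac14y_t^2\hat X^2 .
\]
The example of Ref.~\cite{GMNT} has $\hat X=0$, and then $\Delta$ is negative. With $y_\tau\le1$,
\begin{equation}
\Gamma-\Delta\ge2.6\%,\ 3.2\%,\ 3.6\%,\ 4.0\%,\ 4.6\%
\end{equation}
for $m=1,2,3,5,10$ TeV. Unification within 5\% is excluded for these spectra by more than $4\sigma$.

About 1.2\% of this deficit comes from the lower top mass, since Ref.~\cite{GMNT} used 174.3 GeV. The input of Ref.~\cite{AHS} also includes higher orders in the relation between the pole mass and $y_t$.

For the model (\ref{finB}), Eq.~(\ref{KB}) with $z\le z^{\rm SM}$ gives deficits of at least 1.7\%, 2.0\% and 2.5\% at $m=3$, 5 and 10 TeV. They grow by about 0.7\% for $\hat X=-1$. So this boundary condition is also disfavored for a degenerate multi-TeV spectrum.

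\subsection{General spectrum}

We need the following properties of the loop functions:
\begin{align}
J(a,b)&\ge\tfrac12\ln a-\tfrac14+\tfrac14\min(b/a,1),\qquad J(a,b)\ge\tfrac12\ln b-\tfrac34,\label{J1}\\
J(a,b)&\ge\tfrac14\ln(ab)-\tfrac1{24},\label{J2}\\
H(a,b)&\ge\ln(a+b)-\tfrac56,\label{Hb}\\
6\sqrt{ab}\,Z(a,b)&\le\frac{3-\chi^{-2}}{2\chi}\le1,\qquad \chi=\frac{a+b}{2\sqrt{ab}} .\label{Zb}
\end{align}
Equation~(\ref{J1}) follows from the monotonicity and concavity of $J$ and its values at $b=0$, $b=a$ and $a=0$. For Eq.~(\ref{J2}), multiply Jensen's inequality
\[
\ln[xa+(1-x)b]\ge x^2\ln\frac ax+(1-x^2)\ln\frac b{1+x}
\]
by $x$ and integrate. Equation~(\ref{Hb}) holds because $H$ is concave and symmetric, so that at fixed $a+b$ it is smallest when one argument vanishes. For Eq.~(\ref{Zb}), symmetrize the integrand under $x\to1-x$. At fixed $a+b$ it becomes a convex function of $ab$, and $6(a+b)Z$ equals 3 at $ab=0$ and 2 at $a=b$.

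{\it Gluino and stop mixing.} Let $\omega=|M_3|/(qu)^{1/4}$ and
\[
G=-\tfrac43[J(q,w_3)+J(u,w_3)]+\tfrac23\ln w_3+\tfrac13\ln(qu).
\]
Equations (\ref{J1}) and (\ref{J2}) give
\begin{equation}\label{G}
G\le\min\left(\tfrac19,\ \tfrac23+\tfrac43\ln\omega,\ 2-\tfrac43\ln\omega\right).
\end{equation}
We claim that, for $\hat X\ge-\sqrt6$,
\begin{equation}\label{mix}
g_3^2\left[G+\tfrac83X_tM_3I(q,u,w_3)\right]+\tfrac32y_t^2X_t^2Z(q,u)\le\tfrac19g_3^2+{\cal M}(\hat X),
\end{equation}
where
\[
{\cal M}(\hat X)=\begin{cases}1.52\,g_3^2\hat X+\frac14y_t^2\hat X^2,&\hat X>0,\\ 0.08\,g_3^2,&-\sqrt6\le\hat X\le0 .\end{cases}
\]

For $\hat X>0$, use $(k+q)(k+u)\ge(k+\sqrt{qu})^2$. It gives
\[
|X_tM_3|\,I(q,u,w_3)\le|\hat X|\,\omega I(1,1,\omega^2)=|\hat X|\,\frac{\omega(\omega^2\ln\omega^2-\omega^2+1)}{(\omega^2-1)^2}.
\]
The function of $\omega$ is log-concave in $\ln\omega$, since its integrand is jointly log-concave in $\ln k$ and $\ln\omega$. Its values at $\omega^2=4$, $4.5$ and $5$ are $0.5656$, $0.5660$ and $0.5656$, so it never exceeds $0.567$. With Eq.~(\ref{Zb}), this proves the claim.

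For $\hat X\le0$, put $f=6\sqrt{qu}\,Z(q,u)$. The quadratic term is $\frac14y_t^2\hat X^2f$. Jensen's inequality gives $I(a,b,c)\ge3/[2(a+b+c)]$, and Eq.~(\ref{Zb}) gives $f(2\chi+\omega^2)\le3+\omega^2$. The linear term is therefore at most $-4g_3^2|\hat X|f\omega/(3+\omega^2)$. Since $y_t^2\le0.68g_3^2$, the two terms have a non-positive sum for $0.325\le\omega\le9$. Outside this interval $G\le-0.83$ by Eq.~(\ref{G}), while the quadratic term is at most $1.02g_3^2$. The claim follows in both cases.

{\it Electroweak terms.} Put $p_i=(w_i+h)/2$. For $a\ge1$,
\[
C(1,w_i,h)\le C(a,w_i,h)\le\ln a+C(1,w_i,h),\qquad C(1,w_i,h)\le\ln\frac{1+2p_i}3 .
\]
Also $w_2^2h\le\frac{32}{27}p_2^3$, and the bino mixing term is bounded in the same way as the gluino one. With Eqs.~(\ref{J1}) and (\ref{Hb}) we obtain
\begin{align*}
S_2&\le1.08+f_2+\tfrac{29}{24}\ln q, & f_2&=\tfrac32\ln\tfrac{1+2p_2}3-\tfrac5{12}\ln p_2,\\
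S_1&\le0.34+f_1+0.13|\hat X|+\tfrac49\ln u, & f_1&=\tfrac12\ln\tfrac{1+2p_1}3-\tfrac14\ln p_1 .
\end{align*}

{\it Yukawa terms.} Equation~(\ref{Zb}) gives $\frac32hZ(q,d)\le\frac18(h/q+h/d)$. Since $y_b\le y_t$, the $\min$ terms of Eq.~(\ref{J1}) in $J(q,h)$ and $J(d,h)$ cancel this up to $\frac14(h-1)_+$. Moreover $hI(q,d,h)\le hI(1,1,h)\le\frac12+\frac13(h-1)_+$, because $hI(1,1,h)$ is increasing and concave. The part of $S_Y$ not included in Eq.~(\ref{mix}) is thus at most
\[
y_t^2\left[\tfrac98-\tfrac12\ln q-\tfrac14\ln u+\tfrac7{12}(h-1)_++\tfrac12(-\ln m_A)_+\right]+\frac{y_\tau^2h}{12\sqrt{le}} .
\]

We now add the three parts. The coefficient of $\ln u$ is $\frac49g'^2-\frac5{18}g_3^2-\frac14y_t^2<0$, and we drop this term. The coefficient of $\ln q$ is
\[
c_Q=\tfrac{29}{24}g_2^2-\tfrac29g_3^2-\tfrac12y_t^2 .
\]
It is negative for $m\le10$ TeV and below $0.04$ up to 100 TeV. Restoring the units, we arrive at the following necessary condition for unification:
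\begin{align}
16\pi^2\,\Gamma(m)\le{}&-\tfrac{14}9g_3^2+\tfrac98y_t^2+(1.08+f_2)g_2^2+(0.34+f_1+0.13|\hat X|)g'^2\nonumber\\
&+{\cal M}(\hat X)+\left(g_3^2+\tfrac59g_2^2\right)\ln\frac{\tilde m}m+2(c_Q)_+\ln\frac{m_{Q_3}}m\nonumber\\
&+y_t^2\left[\frac7{12}\Big(\frac{\mu^2}{m^2}-1\Big)_++\frac12\Big(\ln\frac m{m_A}\Big)_+\right]+\frac{y_\tau^2\mu^2}{12\,m_{L_3}m_{E_3}} .\label{master}
\end{align}
It holds for all mass ratios and all $\hat X\ge-\sqrt6$. The gluino mass has dropped out.

\subsection{Limits on the masses}

To extract numbers, consider the spectra with
\begin{equation}\label{class}
|\hat X|\le\sqrt6,\quad|\mu|\le m\le m_A,\quad \tfrac17m\le|M_{1,2}|\le1.4\,m,\quad y_\tau^2\mu^2\le m_{L_3}m_{E_3}.
\end{equation}
The gluino and the remaining sfermion masses are free. Here $0.01\le p_i\le1.5$. Since $f_i$ is convex in $\ln p_i$, the end points give $f_2\le0.31$ and $f_1\le0.62$. For $m\le10$ TeV, Eq.~(\ref{master}) becomes
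\begin{equation}\label{simple}
\Gamma\le\Delta_\pm+c\,\ln(\tilde m/m),\qquad c=\kappa\left(g_3^2+\tfrac59g_2^2\right),
\end{equation}
where
\[
\Delta_\pm=\kappa\left[-\tfrac{14}9g_3^2+\tfrac98y_t^2+1.39g_2^2+1.28g'^2+\tfrac1{12}+{\cal M}(\pm\sqrt6)\right].
\]
The lower sign applies for $\hat X\le0$, and the upper sign for any mixing in the class. The results are in Table~\ref{t2}.

\begin{table}[ht]
\centering\small
\begin{tabular}{l|ccccc}
$m$ (TeV) &1&2&3&5&10\\ \hline
$\Delta_-$ (\%) &$-0.01$&0.03&0.04&0.06&0.09\\
$\Delta_+$ (\%) &3.25&3.07&2.98&2.87&2.74\\
$c$ (\%) &0.848&0.800&0.775&0.746&0.710\\ \hline
least $\tilde m/m$, $\hat X\le0$ &12 (3.0)&33 (7.3)&59 (13)&130 (25)&370 (68)\\
least $\tilde m/m$, either sign &--&--&1.3 (--)&3.0 (--)&8.8 (1.6)
\end{tabular}
\caption{Lower limits on $\tilde m/m$ for $R\le1.05$ in the class (\ref{class}). In parentheses $\Gamma$ is lowered by $2\sigma=1.2\%$. A dash means that the limit is below one.}\label{t2}
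\end{table}

For $\hat X\le0$, the sign produced by gluino loops, unification within 5\% requires an inverted hierarchy. At $m=3$ TeV some scalar must be heavier than about 180 TeV, or about 40 TeV at $2\sigma$. The limits on $\tilde m/m$ increase by a factor of about 2 for exact unification, and of 2.5 to 3 for the finite relation (\ref{fin}).

If there is no hierarchy, $\tilde m\le m$, the mixing must be positive. For central inputs Eq.~(\ref{master}) requires $\hat X\ge1.7$. Moreover $\Gamma-\Delta_+$ increases with $m$, so Eq.~(\ref{simple}) is an upper limit on $m$. Interpolation in the tables gives
\begin{equation}\label{upper}
m\lesssim\begin{cases}
2.5\ (7.2)\ {\rm TeV},&R\le1.05,\\
1.6\ (4.5)\ {\rm TeV},&R=1,\\
1.4\ (3.6)\ {\rm TeV},&\text{Eq.~(\ref{fin}) with }\epsilon\le0.05,
\end{cases}
\end{equation}
with the $2\sigma$ values in parentheses. For $\tilde m>m$ these limits grow approximately as $(\tilde m/m)^{2/3}$. No window reopens between 10 and 100 TeV for $m_{Q_3}\le30\,m$: the $c_Q$ term then rises from zero to less than 0.2\%, while $\Gamma-\Delta_+$ rises from 1.5\% to 3.7\%.

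Spectra outside the class (\ref{class}) are covered by Eq.~(\ref{master}). For example, $m_A=m/2$ adds at most 0.16\% to $\Delta_\pm$, $|M_2|=3m$ adds at most 0.26\%, and $|\mu|=2m$ adds at most 1\% if the stau condition is kept.

These conditions are necessary, and we have not shown that they are sufficient. A viable spectrum must also reproduce the bottom and Higgs masses. The inequalities are proved for two-loop running and one-loop matching, with terms suppressed by the ratio of the weak scale to the superparticle masses neglected. We expect the omitted orders to shift $\Delta$ by a few tenths of a percent, but have not bounded them. They matter most for the largest entries of Table~\ref{t2}, where $\ln(\tilde m/m)$ should be resummed. Right-handed neutrinos well below $M_G$ are outside our assumptions, as are high scale corrections beyond the 5\% tolerance, such as the localization effects of Ref.~\cite{HKRS}.

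Within these assumptions, gauge-Yukawa unification can be refuted without precise superparticle spectroscopy. In the class (\ref{class}), it is enough to find that the scalars have comparable masses and that the third family squarks lie above the limits (\ref{upper}).

\end{document}
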